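\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\Relu}{ReLU}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Topological types of ReLU decision regions]{Counting and realizing the topological types of decision regions of ReLU neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological expressiveness of a neural network architecture is the set of homeomorphism types of its decision regions. We determine the size of this set for ReLU networks. Let $D$ be the number of parameters and $R$ the standard upper bound on the number of linear regions. For wide architectures of large input dimension and at most exponential depth, there are $R^{(1+o(1))D}$ types. For a much larger class, including shallow, narrow and bottlenecked architectures, there are $R^{\Theta(D)}$. We then show that this count is, up to a constant factor, the only obstruction to realizing all spaces of a given size. If $D\log R$ is at least a constant times $s\log s$, and no layer is narrower than a constant, then every simplicial complex of bounded dimension with $s$ simplices has an open regular neighborhood homeomorphic to a decision region. In particular, $\Theta((s\log s)^{1/3})$ hidden nodes are necessary and sufficient to realize all such complexes, and one hidden layer attains this bound.
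\end{abstract}

\maketitle

\section{Introduction}

A neural network used for classification cuts its input space into pieces, and training can only choose among the cuts that the architecture permits. Grigsby and Lindsey \cite{GL} asked what limits the architecture places on the topology of these pieces. They called the set of homeomorphism types that occur its \emph{topological expressiveness}. This paper addresses two questions about that set: \emph{How large is it? And when does it contain every space of a given complexity?}

A ReLU network of architecture $(n_0,\dots,n_m;1)$, with $m\ge1$, is a map
\[
F=A_{m+1}\circ\sigma\circ A_m\circ\dots\circ\sigma\circ A_1:\R^{n_0}\to\R .
\]
Here $A_i:\R^{n_{i-1}}\to\R^{n_i}$ is affine, $n_{m+1}=1$, and $\sigma$ applies $\Relu(u)=\max\{0,u\}$ to each coordinate. The \emph{decision regions} of $F$ are the sets $N_F(t)=\{F<t\}$ and $Y_F(t)=\{F>t\}$. Changing $A_{m+1}$ turns any of them into one of the form $N_F(0)$. If $n_0>n_1$, each decision region is the product of $\R^{n_0-n_1}$ with a decision region of input dimension $n_1$. We therefore assume that $n_0\le n_1$.

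Earlier work studies particular features of these sets. Networks of width at most $n_0\ge 2$ have no nonempty bounded decision regions \cite{BCS,HS,Jo}. One hidden layer of width $n_0+1$ gives at most one bounded component at a transversal threshold \cite{GL}. Betti numbers were proposed as a measure of expressiveness in \cite{BS,GS}, and Ergen and Grillo \cite{EG} proved that for ReLU networks they can grow exponentially with depth but only polynomially with width. See \cite{GLM} for a Morse-theoretic approach and \cite{Be} for the topology of images of networks. A list of $n_0$ Betti numbers, however, says little about which spaces occur or how many.

Let $\tau$ and $\tau_h$ be the numbers of homeomorphism types and of homotopy types of decision regions of an architecture, as the parameters range over all real values. All logarithms are to base $2$. Put $d_i=\min\{n_0,\dots,n_i\}$ and
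\[
D=\sum_{i=0}^m(n_i+1)n_{i+1},\qquad U=\sum_{i=1}^m n_i,\qquad
\rho=\sum_{i=1}^m d_i\log\frac{2n_i}{d_i}.
\]
Thus $D$ counts parameters and $U$ counts hidden nodes. The quantity $\rho$ is a convenient substitute for $\log R$, where $R=\prod_i\sum_{j\le d_i}\binom{n_i}{j}$ is Mont\'ufar's bound on the number of linear regions \cite{Mo}. The two always agree up to a constant factor, and their ratio tends to $1$ as $\min_i n_i/d_i\to\infty$.

Our first result is an asymptotic formula.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is a $C$ with the following property. If $n_0\ge C$, if $n_i\ge Cn_0$ for $1\le i\le m$, and if $m\le 2^{n_0}$, then
\[
(1-\varepsilon)D\rho\le\log\tau_h\le\log\tau\le(1+\varepsilon)D\rho .
\]
The lower bound still holds if one counts only bounded decision regions of networks that are generic and transversal in the sense of \cite{GL}.
\end{theorem}

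For $m$ hidden layers of width $w$ on $\R^n$, the formula reads $\log\tau\sim n^2w\log(w/n)$ if $m=1$, and $\log\tau\sim m(m-1)\,nw^2\log(w/n)$ if $m\ge2$. Up to constant factors, it holds far more generally.

\begin{theorem}\label{thm:general}
There are absolute constants $c,C>0$ such that every architecture satisfies
\[
\log\tau\le C\,D\min\{\rho+m\log m,\ U\},
\]
and every architecture with $n_0\ge3$ and $n_1,\dots,n_m\ge C$ satisfies
\[
\log\tau_h\ge c\,D\rho .
\]
\end{theorem}

These bounds match whenever $m\le R^{O(1/m)}$. For constant width $w\ge n$, this allows any depth up to $(2w/n)^{O(n)}$. They also match at every depth when $n_i=O(d_i)$, as for networks of width $n_0+1$. For the remaining, extremely deep, architectures we leave a gap of at most a factor $O(\log m)$.

Theorem \ref{thm:general} is an obstruction to expressiveness. Two-dimensional complexes with $s$ simplices have $2^{\Theta(s\log s)}$ homotopy types, so an architecture realizing all of them must have $\log\tau_h\ge c\,s\log s$. Where the bounds above match, the next theorem says that this necessary condition is also sufficient, up to constants.

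\begin{theorem}\label{thm:realize}
For every $k$ there is a $C_k$ with the following property. Suppose that $s\ge2$, that $n_0,\dots,n_m\ge C_k$, and that
\[
D\rho\ge C_k\,s\log s .
\]
Let $X$ be any simplicial complex of dimension at most $k$ with at most $s$ simplices. Then some decision region of this architecture is homeomorphic to the interior of a regular neighborhood of a piecewise-linearly embedded copy of $X$ in $\R^{n_0}$.
\end{theorem}

Together, Theorems \ref{thm:general} and \ref{thm:realize} give the number of nodes needed to realize arbitrary topology.

\begin{theorem}\label{thm:nodes}
Fix $k\ge2$ and $n\ge C_k$. Given a class of architectures, let $U(s)$ be the least integer such that every complex of dimension at most $k$ with at most $s$ simplices is homotopy equivalent to a decision region of a network in the class with at most $U(s)$ hidden nodes. As $s\to\infty$:
\begin{enumerate}
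\item $U(s)=\Theta(s)$ for input dimension $n$ and one hidden layer;
\item $U(s)=\Theta(\sqrt s)$ for input dimension $n$ and any fixed number $m\ge2$ of hidden layers;
\item $U(s)=\Theta((s\log s)^{1/3})$ for the class of all architectures. The same holds if we require a single hidden layer, or if we instead require input dimension $n$.
\end{enumerate}
\end{theorem}

We know of no earlier determination of the order of $\log\tau$. The general bound of Basu and Vorobjov on homotopy types in a semialgebraic family \cite{BV} gives $\log\tau_h=O(Dn_0U)$. For $m=1$, our upper bound is akin to the bounds of Goodman--Pollack and Alon on the number of arrangements \cite{GP,Al}. Baldi and Vershynin \cite{BaVe} count the Boolean functions computed by threshold networks. The VC dimension of a ReLU architecture is $O(Dm\log D)$ \cite{BHLM}; for constant width $w\ge\max\{n_0^2,m\}$, our $D\rho$ is larger than this bound by a factor of order $n_0$. The closest predecessor of Theorem \ref{thm:realize} is due to Lee, Mammadov and Ye \cite[Thm.~3.5]{LMY}. They separate a given complex in $\R^n$ from the complement of a neighborhood using two hidden layers and $O(ns)$ nodes. Our savings depend on the freedom to choose the embedding.

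The lower bounds rest on one idea: a single weight can hold about $\rho$ bits, all of which affect the topology. The network does not have to compute these bits. Its input space contains a grid of about $2^\rho$ candidate values, and it only has to compare a candidate with the weight. The upper bound says that no more can be stored. Its proof finds the vertices of the canonical polyhedral complex with about $2^\rho$ decision trees, and shows that the joint behavior of all the trees is controlled by that of $D$ at a time.

Section \ref{sec:prelim} records elementary facts and can be consulted as needed. Sections \ref{sec:signs} and \ref{sec:trees} prepare for the upper bounds, which are proved in Section \ref{sec:upper}. Section \ref{sec:constraints} introduces the tools for our constructions. We prove Theorem \ref{thm:sharp} in Section \ref{sec:wide}, Theorem \ref{thm:realize} in Section \ref{sec:realize}, and Theorems \ref{thm:general} and \ref{thm:nodes} in Section \ref{sec:apps}.

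\section{Architectures and polyhedra}\label{sec:prelim}

Unless stated otherwise, $c$, $C$ and implied constants are positive and absolute. We abbreviate ``piecewise-linear'' to PL, and measure distances in the $\ell^1$ norm.

We have $D=O(U^2)$ and $\rho=O(U)$. If all $n_i\ge3$ for $0\le i\le m$, then
\begin{equation}\label{eq:D}
\sum_{i=1}^m n_{i-1}n_i\le D\le2\sum_{i=1}^m n_{i-1}n_i .
\end{equation}

\begin{lemma}\label{lem:rho}
Let $\gamma=\min_i d_i/\log(2d_i)$, so that $\gamma\ge1$ and $\gamma\to\infty$ as $d_m\to\infty$. Then
\[
\rho\ge\sum_{i=1}^m d_i\qquad\text{and}\qquad
\rho\ge\gamma\sum_{i=1}^m\log(2n_i)\ge\gamma\log(2U).
\]
\end{lemma}

\begin{proof}
We have $\log(2n_i/d_i)\ge1$, which gives the first inequality. It also gives
\[
\log(2n_i)=\log(2n_i/d_i)+\log d_i\le\log(2n_i/d_i)\log(2d_i).
\]
Finally, $\prod_i 2n_i\ge 2U$.
\end{proof}

\begin{lemma}\label{lem:sublevel}
Let $f$ be a function on a finite simplicial complex that is affine on each simplex. Then $\{f<0\}$ deformation retracts to the full subcomplex spanned by the vertices at which $f<0$.
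\end{lemma}

\begin{proof}
A point of $\{f<0\}$ has positive barycentric weight on some negative vertex. Shrink its weights on the nonnegative vertices to zero, renormalizing as you go. The value of $f$ remains negative.
\end{proof}

We also use a standard fact about regular neighborhoods \cite[Ch.~3]{RS}. If $P\ge0$ is a proper PL function on $\R^p$, then for small $\epsilon>0$ the set $\{P\le\epsilon\}$ is a regular neighborhood of $P^{-1}(0)$, with interior $\{P<\epsilon\}$.

\section{Sign sequences and canonical polyhedral complexes}\label{sec:signs}

We use a homogeneous version of the canonical polyhedral complex of \cite{GL}, and label its cells by sign sequences as in Masden's work \cite{Ma}. We make no genericity assumption.

Write $n=n_0$. Add an input coordinate $x_0$ and multiply every bias by $x_0$, so that the original network is the restriction to $x_0=1$. Regard the $n+1$ coordinates as the nodes of layer $0$, and the output as the only node of layer $m+1$. The \emph{node map} of a hidden node is its value before $\Relu$ is applied; for the other nodes it is simply their value. For $x\in\R^{n+1}$, let $\s(x)$ be the vector of signs of all $U+n+2$ node maps. Let $\Sigma$ be the set of sign vectors that occur.

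For any sign vector $\s$, replace the $\Relu$ at each hidden node $\mu$ by the identity if $\s_\mu=+$, and by zero otherwise. The node map of $\nu$ then becomes a linear form $\ell^\s_\nu$. It depends only on the entries of $\s$ in layers before that of $\nu$. Its coefficients are polynomials of degree at most $m+1$ in the parameters $\theta\in\R^D$. The forms of a hidden layer $i$ lie in the span of $x_0$ and the forms of any one earlier layer, so they have rank at most $d_i+1$.

Write $\s'\le\s$ if $\s'_\nu\in\{0,\s_\nu\}$ for all $\nu$. Induction on the layer shows that
\begin{equation}\label{eq:cell}
\s(x)\le\s\iff\sign\ell^\s(x)\le\s ,
\end{equation}
and that the node maps agree with the forms $\ell^\s_\nu$ at all such $x$. Hence $C_\s=\{x:\s(x)\le\s\}$ is a polyhedral cone. It is pointed, since it lies in an orthant. For $\s\in\Sigma$, its relative interior is $\{x:\s(x)=\s\}$, and its faces are the $C_{\s'}$ with $\s'\in\Sigma$ and $\s'\le\s$. These cones form a complete fan. Let $V\subset\Sigma$ be the set of $\s$ for which $C_\s$ is a ray.

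\begin{lemma}\label{lem:rays}
The set $V$ determines $N_F(0)$ up to a homeomorphism of $\R^n$.
\end{lemma}

\begin{proof}
Call a subset of $V$ compatible if no node has both signs $+$ and $-$ on it. A compatible subset has a least upper bound $\s$. Generators of its rays lie in $C_\s$, and by \eqref{eq:cell} their sum has sign vector $\s$. Every element of $\Sigma$ arises in this way, because a pointed cone is generated by its extreme rays. So $V$ determines $\Sigma$.

Two networks with the same $\Sigma$ have fans with isomorphic barycentric subdivisions. The isomorphism induces a positively homogeneous homeomorphism of $\R^{n+1}$ that preserves sign vectors. Restrict it to the space of rays with $x_0>0$.
\end{proof}

The next lemma gives a short name to each sign vector of a family of forms.

\begin{lemma}\label{lem:basis}
Let $\ell_1,\dots,\ell_r$ be linear forms, regarded as row vectors, and let $\s=\sign\ell(x)$ for some $x$. Let $J$ index a linearly independent set of forms with $\s_j=0$. Then there is a set $B\supset J$, indexing a basis of the span of all the forms, such that
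\begin{equation}\label{eq:recover}
\s_j=\sign\big(\ell_j\,A^{T}\operatorname{adj}(AA^{T})\,\s_B\big)\qquad\text{for all }j.
\end{equation}
Here $A$ has rows $\ell_j$ for $j\in B$, and $\s_B\in\{-1,0,1\}^B$. The expression is read as $0$ if $B$ is empty.
\end{lemma}

\begin{proof}
Consider the polyhedron given by $\ell_j=0$ when $\s_j=0$, and by $\s_j\ell_j\ge1$ otherwise. It is nonempty, so modulo the common kernel of the forms it has a vertex $x'$. The forms whose constraints are tight at $x'$ span all the forms and include those in $J$. Extend $J$ to a basis $B$ among them. Then $Ax'=\s_B$, so $x'$ differs from $A^T(AA^T)^{-1}\s_B$ by an element of the common kernel. Since $\det(AA^T)>0$, the claim follows.
\end{proof}

\section{Sign conditions}\label{sec:trees}

\subsection{Classical bounds}
We use two theorems on real polynomials of degree at most $\Delta\ge1$ in $D$ variables.

\begin{itemize}
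\item \emph{Warren's bound} \cite{Wa}, in the form of \cite[Cor.~2.1]{GJ}: if $r\ge D$, then $r$ such polynomials attain at most $(8e\Delta r/D)^D$ sign vectors in $\{-,0,+\}^r$.
\item \emph{Milnor's bound} \cite{Mi}: the common zero set of any number of such polynomials has at most $\Delta(2\Delta-1)^{D-1}\le(2\Delta)^D$ connected components.
\end{itemize}

\subsection{An extension to families of decision trees}
A \emph{decision tree} on $\R^D$ is a finite rooted tree in which each internal vertex carries a polynomial and has one child for each of the three signs. A point $\theta$ determines a path from the root to a leaf. The \emph{outcome} of a family of trees at $\theta$ is the list of these paths. The following proof combines Warren's perturbation argument with the idea, familiar from Clarkson and Shor \cite{CS}, of charging each cell to a few defining constraints.

\begin{proposition}\label{prop:overlay}
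Consider $M$ decision trees on $\R^D$ of height at most $h$, whose polynomials have degree at most $\Delta$. Suppose that each subfamily of at most $D$ trees has at most $K$ outcomes. Then the whole family has at most $(4Mh+1)^D(2\Delta)^DK$ outcomes.
\end{proposition}

\begin{proof}
Choose a point $\theta_o$ for each outcome $o$. For each polynomial $P$ in the trees, choose $\epsilon_P>0$ so that $2\epsilon_P\le|P(\theta_o)|$ whenever $P(\theta_o)\ne0$. Call $P$ \emph{tight} at $\theta$ if $|P(\theta)|\in\{\epsilon_P,2\epsilon_P\}$. A polynomial map $\R^D\to\R^{D+1}$ has image of measure zero. So for a generic choice of the $\epsilon_P$, at most $D$ distinct polynomials are tight at any point.

Define a closed set $C_o$ as follows. For each $P$ tested in $o$, require $P\ge2\epsilon_P$, $|P|\le\epsilon_P$, or $P\le-2\epsilon_P$, according to whether its sign in $o$ is $+$, $0$ or $-$. Then $\theta_o\in C_o$. The sets $C_o$ are pairwise disjoint, since two distinct outcomes give different signs to the polynomial at which two of their paths diverge.

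Choose a point of $C_o$ at which as many as possible of the polynomials tested in $o$ are tight. Call them $P_1,\dots,P_r$, where $r\le D$, and let $c_1,\dots,c_r$ be their values there. Let $W$ be the component of $\{P_1=c_1,\dots,P_r=c_r\}$ through this point. By maximality, all other inequalities defining $C_o$ are strict on $W\cap C_o$. So $W\cap C_o$ is both open and closed in $W$. Hence $W\subset C_o$, and $W$ determines $o$.

To specify $W$, first give for each $j$ a tree that tests $P_j$, the depth at which it does so, and the ratio $c_j/\epsilon_{P_j}\in\{\pm1,\pm2\}$. There are at most $(4Mh+1)^D$ such lists. Next give the outcome of the listed trees at $\theta_o$, in at most $K$ ways. This determines the $P_j$ and $c_j$. Milnor's bound leaves at most $(2\Delta)^D$ choices for $W$.
\end{proof}

\section{Upper bounds on topological expressiveness}\label{sec:upper}

\begin{proposition}\label{prop:upper}
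Every architecture satisfies $\log\tau=O(DU)$ and
\[
\log\tau\le D\Big(\rho+C\sum_{i=1}^m(d_i+\log n_i)+Cm\log m\Big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rays}, it suffices to count the possible sets $V$.

\emph{Step 1: addresses.} An \emph{address} consists of:
\begin{itemize}
\item a set $B_i$ of nodes in each layer $0\le i\le m+1$, with $|B_i|\le d_i+1$ for $1\le i\le m$;
\item a sign for each of these nodes;
\item a set $J$ of $n$ of these nodes, all having sign $0$.
\end{itemize}
Since $\sum_{r\le d+1}\binom{a}{r}\le(a+1)(ea/d)^d$ for $1\le d\le a$, the number $M$ of addresses satisfies
\[
M\le5^{n+2}\prod_{i=1}^m4^{d_i+1}(n_i+1)(en_i/d_i)^{d_i}.
\]
As $n=d_1$, this gives $\log M\le\rho+O(\sum_i(d_i+\log n_i))$.

\emph{Step 2: a tree for each address.} The tree builds a sign vector $\s$ in rounds $0,\dots,m+1$. At the start of round $i$, the entries of $\s$ in earlier layers are known. Thus the forms $\ell^\s_\nu$ of layer $i$ are known polynomial functions of $\theta$. The tree defines the entries of $\s$ in layer $i$ by testing the polynomials in \eqref{eq:recover}, taking $B_i$ and its signs from the address.

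There is one further round. Let $v$ be the vector of signed maximal minors of the $n\times(n+1)$ matrix with rows $\ell^\s_\nu$, $\nu\in J$. The tree tests $\ell^\s_\nu(v)$ for every node $\nu$. It \emph{accepts} $\s$ if $\s\ne0$ and the resulting sign vector is $\s$ or $-\s$. The height is $h=2(U+n+2)$, and all degrees are at most $\Delta=2(n+1)(m+1)$.

\emph{Step 3: the accepted vectors are exactly the elements of $V$.} Suppose that $\s$ is accepted. By \eqref{eq:cell}, $v$ or $-v$ has sign vector $\s$. Since $v\ne0$, the forms indexed by $J$ are independent. They vanish at $v$, hence on $C_\s$. So $C_\s$ is a ray.

Conversely, let $\s\in V$. The relative interior of $C_\s$ is open in the common kernel of the forms $\ell^\s_\nu$ with $\s_\nu=0$. These forms therefore have rank $n$; let $J$ index a basis of them. Apply Lemma \ref{lem:basis} to each layer and the part of $J$ in that layer. This produces an address whose tree reconstructs $\s$ and accepts it.

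\emph{Step 4: counting.} By Step 3, the outcome of the $M$ trees determines $V$. Take any $D$ of the trees, allowing repetitions. If each makes $r$ tests in a given round, then Warren's bound allows at most $(8e\Delta r)^D$ results for that round, once the results of earlier rounds are fixed. The successive values of $r$ are $n+1,n_1,\dots,n_m,1$ and $U+n+2$. So Proposition \ref{prop:overlay} applies with
\[
\log K=O\Big(D\Big(m\log\Delta+\sum_{i=1}^m\log(2n_i)\Big)\Big).
\]
We have $m\log n\le m\log m+n$, and hence $m\log\Delta=O(m\log m+\sum_i d_i)$. This proves the second bound.

For the first bound, note that every polynomial in the trees is specified by an address, a round, a sign vector and a node. There are $2^{O(U)}$ of these. Applying Warren's bound to all of them at once gives $2^{O(DU)}$ outcomes.
\end{proof}

\section{Constraint systems}\label{sec:constraints}

\subsection{From constraints to decision regions}
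Consider $m$ ReLU layers with input space $\R^p$. A \emph{readout} is an affine combination of the input coordinates and the outputs of the nodes in all layers. Any one readout is the output of a ReLU network with two more nodes per layer: the extra nodes carry the partial sum $u$ forward as $\Relu(u)-\Relu(-u)$. In the same way, an affine function of the input can be made available to every layer, at a cost of two nodes per layer. We call such a function a \emph{register}.

Our constructions may use fewer nodes and inputs than the architecture provides. The rest receive zero weights, which multiplies the decision region by a Euclidean space.

\begin{definition}
A \emph{constraint system} consists of $m$ ReLU layers on $\R^p$ and a list of readouts $g_1,\dots,g_r$, called \emph{tests}. Put $Z_j=\{g_1=\dots=g_j=0\}$. We require that $g_1$ be the distance to a compact box, which takes $2p$ nodes in layer $1$, and that $g_j\ge0$ on $Z_{j-1}$ for $j>1$. The set $Z=Z_r$, assumed nonempty, is the \emph{solution set}.
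\end{definition}

A test only has to behave correctly where the earlier tests vanish. The next lemma is an instance of the exact penalty method of optimization.

\begin{lemma}\label{lem:penalty}
Let $Z$ be the solution set of a constraint system.
\begin{enumerate}
\item Some readout $P$ vanishes on $Z$ and satisfies $P\ge\dist(\cdot,Z)$.
\item For any readout $T$ and all large $\Lambda$, the readout $F=\Lambda P+T$ satisfies $F(x)\ge\|x\|-\mathrm{const}$, and $N_F(0)$ is homotopy equivalent to $Z\cap\{T<0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The readout $g_1$ works for $Z_1$. Suppose that $P$ works for $Z_{j-1}$. Since $g_j$ is Lipschitz and nonnegative on $Z_{j-1}$, we have $g_j\ge-\Lambda P$ for some $\Lambda$. Then $P'=(\Lambda+1)P+g_j\ge P$ has zero set $Z_j$. Outside a large box, $P'\ge\frac12\dist(\cdot,Z_j)$. Triangulate that box so that $P'$ is affine on simplices. Let $\beta(x)$ be the total barycentric weight of $x$ on vertices outside $Z_j$. Up to positive constant factors, $\dist(x,Z_j)\le\beta(x)\le P'(x)$. So a multiple of $P'$ works for $Z_j$.

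(2) Since $T$ is Lipschitz, the growth bound holds for all large $\Lambda$, and $N_F(0)$ lies in a box independent of $\Lambda$. Triangulate such a box, containing $Z$, so that $P$ and $T$ are affine on simplices. Then $Z$ is a full subcomplex. For large $\Lambda$, the vertices with $F<0$ are exactly the vertices of $Z$ with $T<0$. Apply Lemma \ref{lem:sublevel} to $F$ and to $T|_Z$.
\end{proof}

\subsection{Basic tests}
We use four devices.

\smallskip
(A) \emph{Linear conditions.} The test $\Relu(-\phi)$ imposes $\phi\ge0$. Two such tests impose $\phi=0$.

\smallskip
(B) \emph{Functions of one variable.} A PL function of $\phi$ with $r\ge1$ breakpoints is a readout of $O(r)$ nodes. Taking a distance function, we can require $\phi$ to lie in a given union of $r$ points or closed intervals.

\smallskip
(C) \emph{Switches.} If $j$ and $a$ are integers and $|\phi|\le K$, then
\begin{multline*}
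\Relu(K(j-a)+\phi)+\Relu(K(j-a)-\phi)-2\Relu(K(j-a))\\
=\begin{cases}|\phi|&\text{if }j=a,\\0&\text{otherwise.}\end{cases}
\end{multline*}
Suppose that earlier tests force $j$ to lie in a range of $r$ integers, and that we are given a function $\phi_a$ for each $a$ in this range. Summing over $a$, with $K$ large, produces $|\phi_j|$. So $3r$ nodes impose the condition $\phi_j=0$. The three nodes for $a$ may sit in any layer to which $j$ and $\phi_a$ are available, that is, in which they are affine functions of the incoming values.

\smallskip
(D) \emph{Folding} (cf.\ \cite{MPCB}). For $u\in[0,1]$,
\[
\zeta_q(u):=q\Relu(u)+2q\sum_{j=1}^{q-1}(-1)^j\Relu(u-j/q)=\dist(qu,2\Z),
\]
and so $\zeta_{q'}\circ\zeta_q=\zeta_{qq'}$ there. Let $q_1,\dots,q_l$ be positive even integers and $b=\frac12q_1\cdots q_l$. For an input coordinate $y\in[0,b]$, the function $\dist(y,\Z)=\frac12\zeta_{2b}(y/b)$ is then a readout using $q_i$ nodes in layer $i$, for $i\le l$.

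\smallskip
A node that depends only on registers and feeds only into readouts can be put in any layer. We call such nodes \emph{mobile}. For any $\eta>0$, a collection of at most $\eta U$ mobile nodes can be distributed with at most $\lceil\eta n_i\rceil$ in layer $i$.

\subsection{Generic, transversal networks}
The networks built from these devices are highly degenerate. The following lemma shows that this does not affect their homotopy types. Related stability statements appear in \cite{EG,GLM}.

\begin{lemma}\label{lem:generic}
Let $F$ be a network with $F(x)\ge\|x\|-\mathrm{const}$. Then there are a threshold $t$ and a nonempty open set of parameters whose networks $F'$ have $N_{F'}(t)$ bounded and homotopy equivalent to $N_F(0)$.
\end{lemma}

\begin{proof}
In this proof, cells and sign vectors refer only to hidden nodes, and $x_0=1$. All networks $F'$ near $F$ satisfy a uniform bound $F'(x)\ge\frac12\|x\|-\mathrm{const}$. So their sublevel sets at level $0$ lie in a fixed ball, and $F'$ attains its minimum on each cell at a vertex. Cover $N_{F'}(a)$ by its intersections with the closed cells, which are convex. If $[a,b)$ contains no value of $F'$ at a vertex, the covers for $a$ and $b$ have the same nerve. By the nerve theorem, $N_{F'}(a)\subset N_{F'}(b)$ is then a homotopy equivalence. Choose $\delta>0$ so that $[-5\delta,0)$ contains no vertex value of $F$.

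A vertex with sign vector $\s$ is cut out by $n_0$ of the forms $\ell^\s_\nu$ having independent linear parts. First perturb only the biases. The linear parts do not change, so by \eqref{eq:cell} any limit of vertices, as the perturbation tends to zero, is a vertex of $F$.

For each $\s$, the constant terms of the forms depend on the biases through a unitriangular linear map. We can therefore choose this small perturbation so that, for each $\s$, forms with dependent linear parts have no common zero. Now perturb all the parameters of the resulting network. A limit of vertices is a common zero of $n_0$ forms. These must be independent, so the limit is again a vertex.

We thus obtain an open set of networks $F'$ with no vertex value in $[-4\delta,-\delta]$ and with $|F'-F|<\delta$ on the fixed ball. In the chain
\[
N_{F'}(-4\delta)\subset N_F(-3\delta)\subset N_{F'}(-2\delta)\subset N_F(0),
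\]
both composites of two consecutive inclusions are homotopy equivalences. Hence all three inclusions are.
\end{proof}

\section{The topological expressiveness of wide architectures}\label{sec:wide}

We first explain how to turn a table of integers into a homotopy type. Let $p\ge2$, let $b$ be a positive integer, and put $H=b^p$. On $[0,b]^p$, define
\[
\delta(y)=\sum_{\mu=1}^p\big(\tfrac12-\dist(y_\mu,\Z)\big),\qquad
\omega(y)=\sum_{\mu=1}^p b^{\mu-1}\big(y_\mu-\tfrac12\big).
\]
On each of the $H$ unit cubes in $[0,b]^p$, the function $\delta$ is the distance to the center. At these centers, $\omega$ takes each of the values $0,\dots,H-1$ once.

\begin{lemma}\label{lem:holes}
Suppose that the solution set of a constraint system is a disjoint union of translates $Q_\alpha$ of $[0,b]^p$, and that two readouts restrict to $\delta$ and $\omega$ on every $Q_\alpha$. Suppose also that a readout $T$ satisfies $|T-\theta_\alpha|<\frac12$ on $Q_\alpha$, where $\theta_\alpha\in\{0,\dots,H\}$. Then a network with two more nodes per layer has a decision region homotopy equivalent to the disjoint union, over $\alpha$, of wedges of $\theta_\alpha$ copies of $S^{p-1}$.

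Consequently, if $E$ of the $\theta_\alpha$ can be chosen freely from a set of at least $H/2$ integers, the others being fixed, then we obtain at least $(H/2E)^E$ homotopy types.
\end{lemma}

\begin{proof}
Put $T'=T-\frac12-\omega-\Lambda\delta$. For large $\Lambda$, this function is negative on the boundary of each unit cube, and strictly decreases along segments from the center to the boundary. At a center it is positive if $\omega<\theta_\alpha$, and negative otherwise. So $Q_\alpha\cap\{T'<0\}$ retracts radially onto $Q_\alpha$ with the interiors of $\theta_\alpha$ unit cubes removed. This has the homotopy type of $Q_\alpha$ minus $\theta_\alpha$ interior points, which is the stated wedge. Now apply Lemma \ref{lem:penalty}(2).

The homotopy type determines the multiset of the $\theta_\alpha$, and there are at least $(H/2)^E/E!$ such multisets.
\end{proof}

To prove Theorem \ref{thm:sharp}, we must use almost every weight as a table entry. We can afford to fold with only a small fraction of the nodes, because the widths enter $\rho$ through their logarithms.

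\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $n=n_0$, so that $d_i=n$ and $\rho\ge mn\log(2C)$. Fix a small $\eta>0$. Below, $o(1)$ refers to $C\to\infty$ with $\eta$ fixed, uniformly in the architecture.

We have $\sum_i d_i+m\log m\le2mn=o(\rho)$. By Lemma \ref{lem:rho}, also $\sum_i\log n_i=o(\rho)$. The upper bound now follows from Proposition \ref{prop:upper}.

For the lower bound, we will satisfy the hypotheses of Lemma \ref{lem:holes} with
\begin{equation}\label{eq:goal}
(1-3\eta)D\le E\le D,\qquad\log H=(1-o(1))\rho .
\end{equation}
Since $\log(2E)=O(\log 2U)=o(\rho)$, this gives $\log\tau_h\ge(1-3\eta-o(1))D\rho$. The constructions use all $n$ inputs, so Lemma \ref{lem:generic} applies to them. Every nonempty open set of parameters contains a generic, transversal network \cite[Thm.~3]{GL}, which gives the last assertion of the theorem.

Set aside $r_i=\lfloor(1-\eta)n_i\rfloor$ \emph{memory nodes} in each hidden layer $i$. Give them distinct names $\nu\in\{1,\dots,L\}^2$, where $L=\lceil\sqrt U\rceil$. A \emph{pointer} consists of four input coordinates $a_1,a_2,z_1,z_2$, kept in registers. Using (B) and then (C), we require $a_j\in\{1,\dots,L\}$ and $z_j=a_j^2$. This takes $O(\sqrt U)$ mobile nodes. On the solution set, the function
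\[
G_\nu(a)=(a_1-\nu_1)^2+(a_2-\nu_2)^2
\]
is then affine in the registers. It is $0$ if $a=\nu$ and at least $1$ otherwise.

\smallskip
\emph{Case 1: $m\ge2$.} Use two pointers, $a^0$ for the even layers and $a^1$ for the odd layers. Put
\[
p=n-8,\qquad q_i=2\lfloor\eta n_i/(4n)\rfloor,\qquad b=\tfrac12q_1\cdots q_m .
\]
Let the remaining $p$ inputs range over $[0,b]^p$. The solution set has one cube for each value of $(a^0,a^1)$. The function $\omega$ is affine, and by (D) the function $\delta$ costs at most $\eta n_i/2$ nodes in layer $i$. The box costs $2n$ nodes in layer $1$. Everything else apart from the memory costs $O(1)$ nodes per layer and $o(U)$ mobile nodes. So the construction fits the architecture when $C$ is large.

Choose an integer $\theta_{\nu\mu}\in[0,H-2]$ for each memory node $\nu$ and each memory node $\mu$ in the preceding layer. Let a memory node $\nu$ in layer $i$ output
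\[
h_\nu=\Relu\Big(1+\sum_\mu\theta_{\nu\mu}h_\mu-K\,G_\nu(a^{i\bmod2})\Big),\qquad K=H^2+2,
\]
where the sum is empty for $i=1$. Call $\nu$ \emph{selected} if its name equals $a^{i\bmod 2}$. At most two nodes are selected, and they lie in different layers. By induction on the layer, all unselected memory nodes output $0$ on the solution set. A selected node $\nu$ outputs $1+\theta_{\nu\mu}$ if a node $\mu$ of the preceding layer is selected, and $1$ otherwise.

Hence $T=\sum_\nu h_\nu$ equals $2+\theta_{\nu\mu}$ on the cube that selects $\mu$ and $\nu$. On each of the remaining cubes it is a constant in $\{0,1,2\}$ that does not depend on the table. The number of free entries is $E=\sum_{i\ge2}r_{i-1}r_i$. Since $n_2\ge Cn_0$, we have $D=(1+o(1))\sum_{i\ge2}n_{i-1}n_i$. Also $\log H=(n-8)(\sum_i\log q_i-1)$. This proves \eqref{eq:goal}.

\smallskip
\emph{Case 2: $m=1$.} Now the table must be stored in the first weight matrix. The same inputs will both select a column of the matrix and range over a cube. Use one pointer $a$, and put
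\[
p=n-4,\qquad b=\lfloor\eta^2n_1/n\rfloor,\qquad K=3pbH .
\]
Require the remaining inputs $x_1,\dots,x_p$ to satisfy
\[
x_\mu\in[0,b]\cup[K,K+b],\qquad K\le\sum_\mu x_\mu\le K+pb .
\]
Exactly one coordinate is then at least $K$. That is, $x=Ke_\alpha+y$ for a standard basis vector $e_\alpha$ and a point $y\in[0,b]^p$. Each $y_\mu$ is a PL function of $x_\mu$. By (B), $\omega(y)$ and $\delta(y)$ are readouts of $O(pb)=O(\eta^2n_1)$ nodes. So the construction fits when $\eta$ is small and $C$ is large.

Choose integers $\theta_{\nu\mu}\in[0,H]$ for each memory node $\nu$ and each $\mu\le p$, and let
\[
h_\nu=\Relu\Big(\frac1K\sum_\mu\theta_{\nu\mu}x_\mu-(H+1)G_\nu(a)\Big).
\]
On the cube indexed by $(a,\alpha)$, the first term lies in $[\theta_{\nu\alpha},\theta_{\nu\alpha}+\frac13]$. So $T=\sum_\nu h_\nu$ is within $\frac13$ of $\theta_{a\alpha}$ if $a$ names a memory node, and is $0$ otherwise. We have $E=r_1p$ and $D=(n+2)n_1+1$, and \eqref{eq:goal} follows.
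\end{proof}

\section{Realizing simplicial complexes}\label{sec:realize}

\subsection{Storing a set of integers}
We next recover the individual digits of the table entries. Packing digits into weights goes back at least to the bit extraction method of \cite{BMM}, in which successive layers compute the digits. Here the digits are supplied as input coordinates and only checked, so a single layer can suffice.

\begin{proposition}\label{prop:store}
There are absolute constants $c,C$ with the following property. Suppose that $n_0,\dots,n_m\ge C$, and let $S\subset\{1,\dots,2^f-1\}$ be nonempty, where
\[
f\le c\rho\qquad\text{and}\qquad f|S|\le cD\rho .
\]
Then there are $p\le n_0$, a finite set $Z\subset\R^p$, a linear function $v$ mapping $Z$ bijectively onto $S$, and a network $P$ of architecture $(p,n_1,\dots,n_m;1)$ that vanishes on $Z$ and satisfies $P\ge\dist(\cdot,Z)$.
\end{proposition}

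\begin{proof}
Let $\eta>0$ be a small absolute constant. We choose $c$ and $C$ after $\eta$.

\emph{Step 1: counters.} Put $p_i=\lfloor\eta d_i\rfloor$ and $q_i=4\lceil n_i/d_i\rceil$ for $1\le i\le m$. The $p_i$ are nonincreasing. For $1\le\mu\le p_1$, put $b_\mu=\frac12\prod_{i:\,p_i\ge\mu}q_i$. Using the box and (D), we can require an input coordinate $y_\mu$ to lie in $\{0,\dots,b_\mu-1\}$. The linear function $\sum_\mu b_1\cdots b_{\mu-1}y_\mu$ then takes each value in $\{0,\dots,H-1\}$ exactly once, where $H=\prod_\mu b_\mu$. We call this function a \emph{counter}. Its folding uses $p_iq_i\le8\eta n_i$ nodes in layer $i$, and
\[
\tfrac12\eta\rho\le\sum_i p_i\log(q_i/2)\le\log H\le\sum_i p_iq_i\le8\eta U .
\]

\emph{Step 2: the table.} Put $r_i=\lfloor\eta n_i\rfloor$ for $0\le i\le m$. Assign $r_i$ rows to each hidden layer $i$, each having $r_{i-1}$ entries. Number all the rows consecutively. Each entry $\theta_{ja}$ will be an integer with $L=\lfloor(\log H)/f\rfloor$ digits in base $2^f$. For small $c$ we have $L\ge\eta\rho/(4f)$. By \eqref{eq:D}, the total number of digits is
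\[
L\sum_{i=1}^m r_{i-1}r_i\ge\frac{\eta\rho}{4f}\cdot\frac{\eta^2D}{8}\ge|S| .
\]
Write each element of $S$ in exactly one digit, and set all other digits to zero.

\emph{Step 3: the tests.} The inputs are the coordinates of two counters $u$ and $v$, a vector $x\in\R^{r_0}$, and six further coordinates $j,a,\kappa,w,z,l$. We keep these six, together with $u$, $v$ and $\sum_\mu\mu x_\mu$, in registers. In the coordinates outside the counters, take the box large enough to contain all solutions of the conditions below. After the counter tests, impose the following, in order.
\begin{enumerate}
\item By (B): $j$ is a row number, $a\in\{1,\dots,\max_i r_i\}$, and $\kappa\in\{0,\dots,L-1\}$.
\item In layer $1$: each $x_\mu\in\{0,1\}$, and $\sum_\mu x_\mu=1$.
\item By a switch on $j$: $\sum_\mu\mu x_\mu$ equals $a$ if row $j$ belongs to layer $1$, and equals $1$ otherwise.
\item By a switch on $j$: $w=\sum_\mu\theta_{j\mu}h_\mu$. Here the three nodes for a row of layer $i$ are placed in layer $i$. For $i=1$ we take $h_\mu=x_\mu$. For $i>1$ we take $h_\mu=\max\{0,1-|a-\mu|\}$, $\mu\le r_{i-1}$, computed by $O(r_{i-1})$ nodes in layer $i-1$.
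\item By two switches on $\kappa$: $z=2^{f\kappa}$ and $w=2^{f\kappa}(2^fu+v)+l$.
\item By (A): $0\le l\le z-1$ and $1\le v\le2^f-1$.
\end{enumerate}

Suppose first that $a$ exceeds the length of row $j$. Then either (3) fails, or (4) gives $w=0$, contradicting (5) and (6). For all other $(j,a)$, conditions (2)--(4) determine $x$ and give $w=\theta_{ja}$. Conditions (5) and (6) then say that $v$ is digit number $\kappa$ of $\theta_{ja}$, and that this digit is nonzero. When it is nonzero, they have a unique solution $(u,v,z,l)$, and this solution has $u,v<2^{fL}\le H$. Therefore $v$ maps the solution set $Z$ bijectively onto $S$. Lemma \ref{lem:penalty}(1) supplies $P$.

We have used $O(\eta n_0+1)$ inputs, $O(\eta n_i+1)$ nodes tied to layer $i$, and $O(\eta U)$ mobile nodes. These fit when $\eta$ is small and $C$ is large.
\end{proof}

\subsection{Cones over finite sets}
Let $P$ and $Z$ be as in Proposition \ref{prop:store}. Add an input $t\ge0$, carry it forward with one node per layer, and multiply each bias by $t$. This gives a network $\widehat P$ without biases, with $\widehat P(x,t)=tP(x/t)$ for $t>0$. By continuity, $\widehat P(x,0)\ge\|x\|$. So on $\{t\ge0\}$, the function $\widehat P$ is a test for membership in the finite union of rays
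\[
\widehat Z=\{(tx,t):x\in Z,\ t\ge0\}.
\]
We regard $t$ and $v$ as linear functions on $\widehat Z$. On the ray corresponding to $\lambda\in S$, we have $v=\lambda t$.

A network cannot compute the ratio $v/t$. It can, however, check that two points have the same ratio.

\begin{lemma}\label{lem:ray}
Suppose that earlier tests force $y,y'\in\widehat Z$. With three copies of $\widehat P$, we can impose the condition that $y$ and $y'$ lie on a common closed ray of $\widehat Z$.
\end{lemma}

\begin{proof}
Run the copies on $y$, $y'$ and $y+y'$. Writing $h_\nu$ for the output of node $\nu$, use the tests
\[
g_i=\sum_{\nu\text{ in layer }i}\big(h_\nu(y)+h_\nu(y')-h_\nu(y+y')\big),\qquad i=1,\dots,m .
\]
Recall that $\Relu(a)+\Relu(b)\ge\Relu(a+b)$, with equality exactly when $ab\ge0$. Inductively, where $g_1,\dots,g_{i-1}$ vanish, each node map of layer $i$ is additive on the pair $y,y'$. So $g_i\ge0$ there, with equality exactly when no node of layer $i$ has opposite signs at $y$ and $y'$.

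If $y$ and $y'$ lie on a common ray, then all the tests vanish by homogeneity. Conversely, if all the tests vanish, then $\widehat P$ is linear on the cone spanned by $y$ and $y'$. It is therefore zero on this cone, so the cone lies in $\widehat Z$ and has dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
We may assume that $X$ has dimension exactly $k$.

\emph{Step 1: encoding $X$.} Let $X'$ be the barycentric subdivision of $X$. Color each vertex of $X'$ by the dimension of the corresponding simplex of $X$. The vertices of a simplex of $X'$ then have distinct colors. Give the $j$th vertex of color $i$ the label $j(s+1)^i$, where $1\le j\le s$. Label each simplex of $X'$ by the sum of the labels of its vertices. The digits of this sum in base $s+1$ determine the vertices.

For nonempty $I\subset\{0,\dots,k\}$, let $S_I$ be the set of labels of simplices with color set $I$. Then $1\le|S_I|\le(k+1)!\,s$, and $S_I\subset\{1,\dots,2^f-1\}$ for $f=\lceil(k+1)\log(s+1)\rceil$.

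Let $K$ be a large constant depending on $k$, and choose $C_k$ after $K$. Consider the architecture with layer sizes $\lfloor n_i/K\rfloor$, $0\le i\le m$. Its invariants satisfy $D'\ge D/(8K^2)$ and $\rho'\ge\rho/(4K)$. The hypothesis gives $f|S_I|\le cD'\rho'$ when $C_k$ is large. It also gives $s\le D\rho=O(U^3)$, so that $f=O_k(\log2U)$. By Lemma \ref{lem:rho}, $f\le c\rho'$ when $C_k$ is large. We can thus apply Proposition \ref{prop:store} to each $S_I$ in the smaller architecture. Let $\widehat Z_I$ be the resulting cones. We write $i$ for the index $\{i\}$.

\emph{Step 2: the constraint system.} Take a block of input coordinates $y_I$ for each $I$. Take a further block $y_{I,i}$ whenever $|I|\ge2$ and $i\in I$. After a large box and the conditions $t\ge0$ on each block, impose:
\begin{enumerate}
\item $y_I\in\widehat Z_I$ and $y_{I,i}\in\widehat Z_i$;
\item $\sum_{i=0}^k t(y_i)=1$;
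\item $t(y_I)=t(y_{I,i})=\min_{j\in I}t(y_j)$;
\item $y_{I,i}$ and $y_i$ lie on a common ray;
\item $v(y_I)=\sum_{i\in I}v(y_{I,i})$.
\end{enumerate}
Conditions (3)--(5) are imposed for $|I|\ge2$. Condition (4) comes from Lemma \ref{lem:ray}. By induction on $|I|$, condition (3) reduces to linear equations and conditions of the form $t=\min\{t',t''\}$. To impose the latter, first require $t\le t'$ and $t\le t''$, and then use the test $t'-\Relu(t'-t'')-t$.

The number of blocks, and of copies of the smaller networks, depends only on $k$. So does the number of remaining nodes, apart from those of the box, and all of them can go in layer $1$. Hence the system, with two extra nodes per layer, fits the given architecture when $K$ and then $C_k$ are large.

\emph{Step 3: the solution set $Z$ is PL homeomorphic to $X$.} The tuples $(y_0,\dots,y_k)\in\prod_i\widehat Z_i$ satisfying (2) form a geometric realization of the join of the $k+1$ color classes. The barycentric coordinates are $t_i=t(y_i)$. When $t_i>0$, the ray of $y_i$ specifies a vertex of color $i$; let $\lambda_i$ be its label. The complex $X'$ is a subcomplex of this join.

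Fix such a tuple and a set $I$ with $|I|\ge2$, and put $t_I=\min_{i\in I}t_i$. If $t_I=0$, the conditions for $I$ have the unique solution $y_I=0$, $y_{I,i}=0$. If $t_I>0$, then (3) and (4) force $y_{I,i}=(t_I/t_i)y_i$. Condition (5) becomes $v(y_I)=t_I\sum_{i\in I}\lambda_i$. A suitable $y_I$ exists exactly when $\sum_{i\in I}\lambda_i\in S_I$, that is, when the chosen vertices with colors in $I$ span a simplex of $X'$. It is then unique.

Thus the linear projection onto $(y_0,\dots,y_k)$ maps the compact polyhedron $Z$ bijectively onto $X'$, and is a PL homeomorphism.

\emph{Step 4: the decision region.} Let $P$ be given by Lemma \ref{lem:penalty}(1), and let $\R^p$ be the space of inputs that we have used. For small $\epsilon$, the set $W=\{P\le\epsilon\}$ is a regular neighborhood of $Z$ in $\R^p$. The decision region $N_P(\epsilon)\subset\R^{n_0}$ is $\operatorname{int}W\times\R^{n_0-p}$. It is homeomorphic to the interior of $W\times[-1,1]^{n_0-p}$, which is a regular neighborhood of $Z\times\{0\}$.
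\end{proof}

\section{General architectures and applications}\label{sec:apps}

We need a supply of distinct homotopy types.

\begin{lemma}\label{lem:many}
For large $s$, the simplicial complexes of dimension $2$ with at most $s$ simplices have at least $2^{cs\log s}$ distinct fundamental groups.
\end{lemma}

\begin{proof}
The right-angled Artin group of a finite simple graph has a generator for each vertex and a commutation relation for each edge. Droms \cite{Dr} proved that two such groups are isomorphic only if the graphs are. If the graph has $r$ vertices and $2r$ edges, then the presentation complex can be triangulated with $O(r)$ simplices. The number of isomorphism classes of such graphs is at least
\[
\frac1{r!}\binom{r(r-1)/2}{2r}\ge r^{-r}\Big(\frac{r-1}{4}\Big)^{2r}=2^{(1-o(1))r\log r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The upper bound follows from Proposition \ref{prop:upper} and Lemma \ref{lem:rho}. For the lower bound, let $C_2$ be the constant of Theorem \ref{thm:realize} for $k=2$, and take $C$ much larger than $C_2$.

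\smallskip
\emph{Case 1: $n_0\ge C_2$.} Choose $s$ maximal with $C_2s\log s\le D\rho$. Theorem \ref{thm:realize} and Lemma \ref{lem:many} give $\log\tau_h\ge cD\rho$.

\smallskip
\emph{Case 2: $3\le n_0<C_2$.} We apply Lemma \ref{lem:holes} with $p=2$, looking up the table by the two-layer interpolation idea of \cite{SYZ,YSJ}. For a small absolute constant $\eta$, put
\[
r_i=\lfloor\eta n_i\rfloor,\qquad q_i=4r_i,\qquad b=\tfrac12q_1\cdots q_m,\qquad
E=r_1+\sum_{i=2}^m r_{i-1}r_i .
\]
Then $E\le m\prod_i r_i\le b$. Use three inputs $(x,y_1,y_2)\in[0,E-1]\times[0,b]^2$. By (D), we can require $x\in\Z$ and compute $\delta(y)$. The solution set consists of $E$ squares. It remains to find a readout taking arbitrary prescribed values $\theta_x\ge0$ on them.

Divide $\{0,\dots,E-1\}$ into consecutive blocks of lengths $r_1,r_1r_2,\dots,r_{m-1}r_m$. It suffices to produce, for each block, a readout equal to $\theta_x$ on the block and to zero at all other integers. For the first block, use (B) in layer $1$.

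For $i\ge2$, cut block $i$ into $r_{i-1}$ runs of $r_i$ consecutive integers. In layer $i-1$, place the $O(r_{i-1})$ nodes $\Relu(x-z)$, where $z$ is an integer within distance $1$ of an endpoint of a run. On the integers, their span contains every function that is affine on each run and zero off the block. One such function is the position $j(x)\in\{1,\dots,r_i\}$ of $x$ in its run. Another, for each $a\le r_i$, is the prescribed value $\phi_a(x)$ at the $a$th point of the run containing $x$. A switch with $3r_i$ nodes in layer $i$ now gives $\phi_{j(x)}(x)=\theta_x$ on the block, and zero off it.

We have used $O(\eta n_i+1)$ nodes in layer $i$, which fit for small $\eta$ and large $C$. Since $H=b^2$, Lemma \ref{lem:holes} gives $\log\tau_h\ge E\log(b/2)$. Finally, $n_0<C_2$ implies $D=O(E)$ and $\rho=O(\sum_i\log 2n_i)=O(\log(b/2))$.
\end{proof}

\begin{remark}
The hypothesis $n_0\ge3$ cannot be dropped. For the architecture $(2,w;1)$, a decision region is a planar open set whose total Betti number is $O(w^2)$. Its homeomorphism type is determined by the partition of this number among its components. There are $2^{O(w)}$ such partitions, whereas $D\rho$ has order $w\log w$.
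\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
For the upper bounds, apply Theorem \ref{thm:realize} to the following architectures, each of which has $O(w)$ hidden nodes.
\begin{enumerate}
\item For $(n,w;1)$, the product $D\rho$ has order $w\log w$. So $w=O(s)$ suffices.
\item For $(n,w,\dots,w;1)$ with $m\ge2$ hidden layers, it has order $w^2\log w$. So $w=O(\sqrt s)$ suffices.
\item We have $D\rho\ge w^3$ for $(w,w;1)$, and also for $(n,w,w,n,\dots,n;1)$ with $w$ final hidden layers of width $n$. So $w=O((s\log s)^{1/3})$ suffices.
\end{enumerate}

For the lower bounds, recall that replacing $n_0$ by $\min\{n_0,n_1\}$ does not change the homotopy types that occur. After this reduction, there are at most $U2^U$ architectures with at most $U$ hidden nodes. By Theorem \ref{thm:general}, each of them has $\log\tau_h=O(U\log U)$ in case (1), $O(U^2\log U)$ in case (2), and $O(U^3)$ in case (3). The same bounds therefore hold for the logarithm of the total number of homotopy types in the class. By Lemma \ref{lem:many}, this logarithm is at least $cs\log s$ when $U=U(s)$. The three lower bounds follow.
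\end{proof}

\end{document}
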